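# Lyapunov time of the dynamical glass in the Klein–Gordon chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of weakly coupled Klein–Gordon chains show a *dynamical glass*, in which the ergodization time $T_E$ greatly exceeds the Lyapunov time $T_\Lambda$. We prove this separation in the thermodynamic limit. In the Gibbs state, close to the limit of decoupled oscillators, the mean square of the tangent map grows at least as $\exp[(1-\delta)\sqrt{2\varepsilon/3}\,t]$, where $\varepsilon$ is the coupling. The bound holds for all large times, uniformly in the number $N$ of sites, and there is an upper bound of the same order in the exponent. The Lyapunov exponent of a random tangent vector, with $N\to\infty$ taken before $t\to\infty$, is therefore positive, and $T_\Lambda\asymp\varepsilon^{-1/2}$ with constants independent of the temperature. Moreover $T_E/T_\Lambda^2\to\infty$, both at weak coupling and at high temperature.

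## I. Introduction

A many-body Hamiltonian system loses memory of its initial state in two ways. Nearby trajectories separate on the Lyapunov time $T_\Lambda$, and time averages approach phase space averages on the ergodization time $T_E$. Near an integrable limit the two processes can run at very different speeds.

Danieli, Mithun, Kati, Campbell and Flach [1] compared them numerically in the Klein–Gordon (KG) chain. When the perturbation couples all actions (a long range network), they found $T_E\sim T_\Lambda^2$. When it couples only neighboring actions (a short range network), they found a gap of up to eight orders of magnitude, which they identified as a dynamical glass. Their chains had at most 1024 sites, and they left the limit $N\to\infty$ open. The same two classes appear in simulations of Josephson junction networks and unitary maps [2–4].

Rigorous work has addressed the slow time scale. De Roeck and Huveneers [5] proved that local energies in rotor and nonlinear Schrödinger chains stay frozen for longer than any inverse power of the coupling. Slow relaxation alone, however, does not distinguish a glass from an integrable system. One also needs a *lower* bound on the growth of perturbations, whereas the estimates for quartic lattices in [6,7] are upper bounds.

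The closest lower bound is that of Xu, Scaffidi and Cao [8]. They observed that a saddle with a single unstable rate $\lambda$ makes the mean square sensitivity grow at least as $e^{\lambda t}$. Their prefactor is the volume of a neighborhood of the saddle, which is exponentially small in $N$. The bound is thus lost in the thermodynamic limit.

In this work we obtain a bound that is uniform in $N$. The saddle is a pair of neighbors oscillating in antiphase. To keep it intact for a time $t$, it suffices that $O(\sqrt\varepsilon\,t)$ surrounding sites move regularly. We show that the probability cost of this is arbitrarily small per site, so the growth at the saddle outweighs it. We know of no earlier proof that exponential growth persists for all times in the thermodynamic limit of this chain.

Sections II and III define the model and the time scales. Section IV states the result and gives the main argument, and Section V discusses its scope. The technical proofs are in the Appendices.

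## II. The model

We consider a ring of $N\ge4$ sites with

$$H=\sum_n\Big[\frac{p_n^2}{2}+\frac{q_n^2}{2}+\frac{q_n^4}{4}+\frac{\varepsilon}{2}(q_{n+1}-q_n)^2\Big],\qquad 0<\varepsilon\le1. \tag{1}$$

With $A$ the adjacency matrix and $m^2=1+2\varepsilon$, the equations of motion are

$$\ddot q_n=-q_n(q_n^2+m^2)+\varepsilon(Aq)_n. \tag{2}$$

Brackets $\langle\cdot\rangle$ denote the Gibbs average at temperature $\Theta\ge\Theta_0$, where $\Theta_0>0$ is arbitrary and fixed. Both short range limits of [1], weak coupling and high energy density, correspond to

$$g=\varepsilon/\sqrt\Theta\to0 .$$

In *scaled units* we measure $q,p,t$ in units of $\Theta^{1/4},\Theta^{1/2},\Theta^{-1/4}$. The temperature is then 1, and Eq. (2) holds with $g$ in place of $\varepsilon$ and with $m^2=\Theta^{-1/2}+2g\in[0,3\Theta_0^{-1/2}]$. The product $\sqrt\varepsilon\,t$ becomes $\sqrt g\,t$.

## III. Methods

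Let $X_n=(q_n,p_n)$ and $M_{nx}(t)=\partial X_n(t)/\partial X_x(0)$. With the Frobenius norm, define

$$\mathcal C_N(t)=\sum_x\big\langle|M_{0x}(t)|^2\big\rangle .$$

This is the classical out-of-time-order correlator summed over space. Its growth rate is a generalized Lyapunov exponent [9].

The tangent method evolves a deviation vector $w(t)=M(t)w(0)$. We draw $X(0)$ from the Gibbs state, give $w(0)$ independent standard Gaussian entries, and set

$$\Lambda_N(t)=\frac1t\ln\frac{|w(t)|}{|w(0)|}$$

in the Euclidean norm. We write $\Lambda=1/T_\Lambda$ for any limiting value obtained by sending first $N$ and then $t$ to infinity.

As in [1], the observables are the local energies

$$E_n=\frac{p_n^2}{2}+\frac{q_n^2}{2}+\frac{q_n^4}{4}+\frac\varepsilon4\big[(q_{n+1}-q_n)^2+(q_n-q_{n-1})^2\big].$$

Their fluctuation index is

$$q(T)=\operatorname{Var}\Big(\frac1T\int_0^TE_n\,dt\Big)\Big/\langle E_n\rangle^2 .$$

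We define $T_E$ as the first time at which $q(T)\le q(0)/2$. Any other fixed fraction gives the same results.

## IV. Short range network

**Theorem.** *Fix $\Theta_0>0$ and $\delta\in(0,1/2)$. There is $g_0>0$ such that, whenever $g\le g_0$, the following hold for some $t_0$ independent of $N$.*

*(a) For all $N\ge4$ and all $t\ge t_0$,*

$$e^{(1-\delta)\sqrt{2\varepsilon/3}\;t}\le\mathcal C_N(t)\le e^{2C_*\sqrt\varepsilon\,t}, \tag{3}$$

*where $C_*$ is an absolute constant.*

*(b) For each $t\ge t_0$, $\;\Lambda_N(t)-\frac1{2t}\ln[\mathcal C_N(t)/2]\to0$ in probability as $N\to\infty$. Hence*

$$(1-\delta)\sqrt{\varepsilon/6}\le\Lambda\le C_*\sqrt\varepsilon. \tag{4}$$

*(c) As $g\to0$, $\;\varepsilon\Theta^{-1/4}T_E\to\infty$ uniformly in $N$. Hence $T_E/T_\Lambda^2\to\infty$.*

The main statement is the lower bound in (3). We derive it here from two lemmas, proved in Appendices A–C. Parts (b) and (c) are proved in Appendices D and E.

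### Propagation of perturbations

Let $R_n=1+q_n^2+|p_n|$.

**Lemma 1.** *There are absolute constants $C,C_0$ such that, for every initial condition and $t\ge0$,*

$$|M_{nx}(t)|\le C\varepsilon^{-1/2}R_n(t)\,e^{C_0\sqrt\varepsilon t-|n-x|/10}. \tag{5}$$

*Let $X^B$ solve Eq. (2) with the same initial condition, after the entries of $A$ joining an arc $B$ to its complement are set to zero. If $n$ is at distance at least $\ell$ from these bonds, then*

$$|X_n(t)-X_n^B(t)|\le C\,(R_n(0)+t^2)\,e^{C_0\sqrt\varepsilon t-\ell/10}. \tag{6}$$

The Gibbs state is stationary, and the moments of $R_n$ are bounded uniformly in $N$ (Appendix D). Thus (5) gives the upper bound in (3).

### A saddle in a regular block

We now use scaled units. Let $B$ be the whole ring or an arc containing the sites 0 and 1. The isolated block has Hamiltonian

$$H_B=\sum_{n\in B}e(I_n)-g\sum_{\text{bonds in }B}q_nq_{n+1}.$$

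Here $(I_n,\theta_n)$ are action-angle variables for $e=p^2/2+m^2q^2/2+q^4/4$. On the sites 0 and 1 we make the symplectic change

$$I_{0}=\tfrac12I_o-J,\quad I_1=\tfrac12I_o+J,\quad\theta_0=\theta_o-\tfrac12\psi,\quad\theta_1=\theta_o+\tfrac12\psi+\pi .$$

Let $V$ be $B$ with these two sites merged into one vertex $o$. The coordinates are now $(I_n,\theta_n)_{n\in V}$ and $\zeta=(\psi,J)$. In these coordinates, and the local ones below, we use the maximum norm for vectors and the induced norm for matrices.

A *cell* of radius $\rho$ is a set

$$|y_n|\le\rho^2,\qquad\theta\in\mathbb T^V,\qquad|\xi|,|\eta|\le\rho,$$

where $y=I-I^c$ and $(\xi,\eta)=S^{-1}(\zeta-\zeta^c)$, with $\det S=1$ and $\|S^{\pm1}\|\le g^{-1/2}$. Its *rescaled variables* are $(y/\rho^2,\theta,\xi/\rho,\eta/\rho)$.

Set $\rho_0=g^{1/20}$ and $\rho_{j+1}=\rho_j^{200}$. Let $\mu_0$ be the product Gibbs density on $B$ obtained by dropping the coupling term from (1). From here on, constants $c,C$ may depend on $\delta$ and $\Theta_0$, but not on $g,B,j,t$.

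**Lemma 2.** *For small $g$, every $B$ and every $j\ge1$, there are finitely many cells of radius $\rho=\rho_j$, with symplectic embeddings $\Psi$ into the phase space of $B$. The images are disjoint, and the following hold.*

1. *In rescaled variables, the vector field of $H_B\circ\Psi$ is within $\rho^{1/2}$ in $C^1$ of that of $\omega\cdot y+\lambda\xi\eta$. Here $\omega,\lambda$ depend on the cell, and $\lambda\ge(1-\delta)\sqrt{2g/3}$.*
2. *$H_B\circ\Psi=F(I,\zeta)+f$, with $\|F_{II}\|\le C$, $\|F_{I\zeta}\|\le Cg^{0.8}$ and $|\nabla f|\le\rho^{900}$.*
3. *$\|D\Psi-1\|\le1/2$ in the coordinates $(I,\theta,\zeta)$. On the images $|\psi|\le1$, and all site actions lie in a fixed compact subset of $(0,\infty)$.*
4. *$\sum_{\rm cells}(4\pi\rho^2)^{|V|}\inf(\mu_0\circ\Psi)\ge c\,e^{-2\delta|B|}$.*

The cost per site in item 4 does not grow with $j$. This is what allows us to reach arbitrarily long times.

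### Proof of the lower bound

Fix $g$ small and take $t$ large. Let $\ell=\lceil10(C_0+1)\sqrt g\,t\rceil$. Take $B=\{-\ell,\dots,\ell+1\}$ if $N\ge2\ell+4$, and the whole ring otherwise. Choose the first $j$ with $\rho_j\le t^{-4}$, so that $t^{-800}\le\rho\le t^{-4}$.

*Step 1: stretching in a cell.* Fix initial values $\theta$, $|y_n|\le(1-\delta)\rho^2$ and $|\eta|\le\rho/4$. The error in item 1 is at most $t^{-2}$, so until time $t$ an orbit can leave the cell only in the $\xi$ direction.

At $|\xi|=\rho/2$ the flow points strictly outward. Consider the values $\xi(0)\in[-\rho/2,\rho/2]$ that leave this strip upward before time $t$, and those that leave it downward. These two sets are relatively open, disjoint and nonempty. Some $\xi_*$ therefore belongs to neither.

Let $\mathcal J=[\xi_*,\xi_*+\rho e^{-\lambda t}/4]$. Let $\Delta$ be the difference, in rescaled variables, of the two orbits starting at the endpoints of $\mathcal J$. Gronwall's inequality gives

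$$|\Delta(\tau)-e^{\lambda\tau}\Delta(0)|\le\frac2t\,e^{\lambda\tau}|\Delta(0)|,\qquad0\le\tau\le t.$$

Both orbits thus stay in the cell. For large $t$ their differences in $\zeta$ satisfy

$$|\Delta\zeta(t)|\ge c\rho\sqrt g,\qquad|\Delta\zeta(\tau)|\le2e^{-\lambda(t-\tau)}|\Delta\zeta(t)|.$$

*Step 2: the separation is visible on the sites 0 and 1.* By item 2, $|\Delta I|\le2t\rho^{900}$ and

$$|\Delta\theta(t)|\le Cg^{0.8}\lambda^{-1}|\Delta\zeta(t)|+Ct^2\rho^{900}\le|\Delta\zeta(t)|.$$

So the largest component of the difference is in $\zeta$. By item 3, applying $\Psi$ preserves at least half of that component. Since $\zeta$ is a Lipschitz function of $(X_0,X_1)$ on the region in item 3, the two values of $(X_0^B,X_1^B)$ at time $t$ differ by at least $t^{-801}$.

Now attach the rest of the ring, with any fixed initial data. By (6), each of the two values changes by $O(t^2e^{-\sqrt g\,t})$. They still differ by at least $t^{-802}$.

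Let $Y=\sum_{n=0,1}\sum_x|M_{nx}(t)|^2$ for the full ring. The curve of initial data parametrized by $\xi\in\mathcal J$ has Euclidean speed at most $C(|B|/g)^{1/2}$. Hence

$$t^{-802}\le C(|B|/g)^{1/2}\int_{\mathcal J}Y^{1/2}\,d\xi .$$

The Cauchy–Schwarz inequality gives

$$\int_{-\rho}^{\rho}Y\,d\xi\ge t^{-C}e^{\lambda t}. \tag{7}$$

*Step 3: the Gibbs weight.* Suppose $B$ is an arc. Let $\mu_{\rm out}$ be the Gibbs density of its complement with free ends, and let $q_\pm$ be the displacements at those ends. The bond energies are nonnegative, so restoring the bonds that meet $B$ lowers the partition function. On the images of the cells, the Gibbs density is therefore at least

$$e^{-Cg|B|}\,\mu_0\;e^{-g(q_-^2+q_+^2)}\mu_{\rm out}.$$

The potential has Hessian at least $\Theta^{-1/2}$. Inequality (D1) then gives $\int q_\pm^2\,\mu_{\rm out}\le\sqrt\Theta$. By Jensen's inequality, $e^{-g(q_-^2+q_+^2)}\mu_{\rm out}$ has mass at least $e^{-2\varepsilon}\ge e^{-2}$. If $B$ is the whole ring, this factor is absent.

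We integrate (7) over $y,\theta,\eta$ and the exterior data, and sum over the cells. The maps $\Psi$ preserve volume, so item 4 yields

$$2\,\mathcal C_N(t)=\langle Y\rangle\ge t^{-C}\exp\Big[(1-\delta)\sqrt{2g/3}\;t-(4\delta+Cg)|B|\Big].$$

Here $|B|\le20(C_0+1)\sqrt g\,t+5$, and $C_0$ does not depend on $\delta$. Returning to the original units changes $\mathcal C_N$ by a factor bounded independently of $t$ and $N$. Running the argument with a sufficiently small multiple of $\delta$ proves (3). ∎

## V. Conclusion

In the thermodynamic limit, the weakly coupled KG chain amplifies perturbations exponentially on a time of order $\varepsilon^{-1/2}$. At fixed coupling this time stays bounded as the temperature grows, while $T_E$ diverges. The relation $T_E\sim T_\Lambda^2$, observed in [1] for long range networks, fails in both short range limits.

The order of limits matters. For $N\to\infty$ the norm of $w$ averages over all regions of the chain, including rare ones. Lemma 1 also bounds the exponent at fixed $N$ by $C_0\sqrt\varepsilon$, on every orbit. We have not proved that this fixed-$N$ exponent is positive on a set of positive measure. Simulations of finite Josephson networks give the power $2/3$ of the coupling [4]. If the KG chain behaves likewise, Eq. (4) shows that the two limits do not commute.

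We have not optimized $g_0$ and $t_0$, and the proof does not reach the parameters simulated in [1]. Upper bounds on $T_E$, and its relation to the excursion times, remain open.

## Appendix A: Proof of Lemma 1

We use the original units, and all constants here are absolute. We first shift the momenta so that the coupling becomes bounded. Hairer and Mattingly [10] used a shift of this kind next to a high-energy oscillator.

For one oscillator with coordinates $(q,\tilde p)$, let $\mathcal X=\tilde p\,\partial_q-q(q^2+m^2)\partial_{\tilde p}$ and

$$z=\frac{q^2+m^2}{\sqrt2}+i\tilde p,\qquad a=|z|^{1/2},\qquad G=-\frac{\arg z}{\sqrt2}.$$

Then $\mathcal Xz=-i\sqrt2\,qz$, so $\mathcal Xa=0$ and $\mathcal XG=q$. Also $a\ge2^{-1/4}$ and $|G_{\tilde p}|\le m^{-2}$.

The functions $a$ and $G$ are smooth in $(q,\tilde p,m)\ne0$. They are homogeneous of degrees 1 and 0 under $(q,\tilde p,m)\mapsto(sq,s^2\tilde p,sm)$. For a tangent vector $w$ put $|w|_a^2=\delta q^2/a^2+\delta\tilde p^2/a^4$. By homogeneity, $G,G_q,G_{\tilde p},a_q,a_{\tilde p}$ are bounded, and their differentials are bounded by $C|w|_a$.

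**Change of variables.** Allow the nonzero entries of $A$ to lie in $[0,1]$. Define $\tilde p$ by

$$p=\tilde p+\varepsilon AG(q,\tilde p).$$

Since $\|\varepsilon AG_{\tilde p}\|\le2\varepsilon/m^2\le2/3$, this is a global diffeomorphism. The entries of $(1+\varepsilon AG_{\tilde p})^{-1}$ are at most $3(2/3)^{|n-x|}$. Using $\mathcal XG=q$, Eq. (2) becomes

$$\dot q_n=\tilde p_n+u_n,\qquad\dot{\tilde p}_n=-q_n(q_n^2+m^2)+v_n,$$

$$u=\varepsilon AG,\qquad v=-(1+\varepsilon AG_{\tilde p})^{-1}\varepsilon AG_qu .$$

Consequently

$$|u_n|+|v_n|\le C\varepsilon,\qquad|\delta u_n|+|\delta v_n|\le C\varepsilon\sum_xe^{-|n-x|/5}|w_x|_a. \tag{A1}$$

In particular $|\dot a_n|\le C\varepsilon$. Note also that $R_n\asymp a_n^2$.

**An adapted norm.** The period of $\mathcal X$ is

$$\mathcal T=\int_0^{2\pi}\Big[m^2+\tfrac12(\sqrt2a^2-m^2)(1+\sin^2\phi)\Big]^{-1/2}d\phi .$$

It is smooth and homogeneous of degree $-1$, so $|\partial_a\mathcal T^{-1}|\le C$. The field $\mathcal V=\mathcal T\mathcal X$ generates a circle action that commutes with the scaling.

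Let $\Gamma$ be the average of the metric $|\cdot|_a^2$ over this action. It is smooth and scale invariant. By compactness of $\{a=1\}$ in $(q,\tilde p,m)$, it is comparable to $|\cdot|_a^2$, and $\Gamma(\mathcal V,\mathcal V)\le C$. For the same reason its Lie derivatives along $\partial_q$ and $\partial_{\tilde p}$ are bounded by $C\Gamma$. Define

$$\|w\|^2=\Gamma(w,w)+\varepsilon^{-1}(da\cdot w)^2.$$

Three terms contribute to $\frac d{dt}\|w_n\|^2$.

- The field $\mathcal X$ preserves $da$. It changes $\Gamma(w_n,w_n)$ at the rate $2(d\mathcal T^{-1}\cdot w_n)\Gamma(\mathcal V,w_n)\le C\sqrt\varepsilon\|w_n\|^2$.
- The motion of the base point by $(u_n,v_n)$ contributes at most $C\varepsilon(\|w_n\|^2+\varepsilon^{-1}|da\cdot w_n||w_n|_a)\le C\sqrt\varepsilon\|w_n\|^2$.
- The forcing $(\delta u_n,\delta v_n)$ has norm at most $C\varepsilon^{-1/2}(|\delta u_n|+|\delta v_n|)$.

Together with (A1), these give

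$$\frac d{dt}\|w_n\|\le C\sqrt\varepsilon\sum_xe^{-|n-x|/5}\|w_x\|. \tag{A2}$$

A unit perturbation of $X_x(0)$ has $\|w_n(0)\|\le C\varepsilon^{-1/2}e^{-|n-x|/5}$. Conversely, $|\delta X_n|\le CR_n\max_{|l-n|\le1}\|w_l\|$. Gronwall's inequality for $\max_ne^{|n-x|/10}\|w_n\|$ now proves (5).

For (6), multiply the entries to be removed by $s\in[0,1]$ and differentiate the solution in $s$. The derivative obeys (A2) with an added source. Both the source and the initial value are at most $C\sqrt\varepsilon\,e^{-d_n/5}$, where $d_n$ is the distance to the cut. Apply Gronwall's inequality with weight $e^{d_n/10}$, use $a_n(t)\le a_n(0)+Ct$, and integrate over $s$. ∎

## Appendix B: Normal form

We follow Arnold's iteration [11], with one hyperbolic pair as in Graff [12]. The classical lattice KAM theorems [13] require a coupling that decreases with $N$ or amplitudes that decay in space, so we prove the version we need. It uses a small power of the coefficients, as in the fractional moment method [14]. An exponentially rare event without resonances plays a similar role for disordered quantum chains in [15].

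### Norms

Fix $\nu=10^{-6}$. Consider monomials $\mathfrak m=e^{ik\cdot\theta}y^\alpha\xi^a\eta^b$, with $\xi,\eta$ attached to the vertex $o$. The *order* of $\mathfrak m$ is $2|\alpha|_1+a+b$.

Let $\ell_n(\mathfrak m)+1$ be the size of a smallest connected subset of $V$ that contains $n$ and all vertices occurring in $\mathfrak m$. Put $w_n=\ell_n+|k|_1+|\alpha|_1+a+b$. For $f=\sum c_{\mathfrak m}\mathfrak m$ define

$$|f|_{n,\sigma}^\nu=\sum_{\mathfrak m}\Big(\sup|c_{\mathfrak m}|\;\rho^{\operatorname{order}\mathfrak m}\,e^{\sigma w_n(\mathfrak m)}\Big)^\nu .$$

The coefficients may depend on parameters. The supremum is over these, *separately for each coefficient*. Hamiltonians come with a decomposition $f=\sum_nf_n$, and we set $\|f\|_\sigma=\max_n|f_n|_{n,\sigma}$.

The quantity $|\cdot|^\nu_{n,\sigma}$ is subadditive and submultiplicative. Overlapping connected sets have a connected union. Hence a factor attached at a vertex $x$ of $\mathfrak m$ may be measured in $|\cdot|_{x,\sigma}$ when a product is estimated in $|\cdot|_{n,\sigma}$.

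Let $D_\sigma$ be the complex domain $|\operatorname{Im}\theta_n|<\sigma$, $|y_n|<\rho^2e^\sigma$, $|\xi|,|\eta|<\rho e^\sigma$. For $0<d<\sigma\le1$, the letter $K$ denotes constants of the form $Cd^{-C}$.

**Lemma 3.**

*(i) In rescaled variables, a derivative of $f$ at the vertex $x$ has $|\cdot|_{x,\sigma-d}\le K\|f\|_\sigma$. On $D_{\sigma-d}$, the gradient and Hessian of $f$ have norm at most $K\|f\|_\sigma$.*

*(ii) $\|\{f,\chi\}\|_{\sigma-d}\le K\rho^{-2}\|f\|_\sigma\|\chi\|_\sigma$.*

*(iii) If $K\rho^{-2}\|\chi\|_\sigma\le1$, the flow $\Phi^\tau$ of $\chi$ maps $D_{\sigma-d}$ into $D_\sigma$ for $\tau\in[0,1]$. Moreover $\|f\circ\Phi^\tau\|_{\sigma-d}\le\|f\|_\sigma$, with $\tau$ counted among the parameters.*

*Proof.* (i) A monomial of $f_n$ containing $x$ has $\ell_x\le\ell_n$ and $w_n\ge\operatorname{dist}(n,x)$. One derivative produces a factor at most $w_n$, and a row of second derivatives a total factor at most $w_n^2$. The claim follows from

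$$\sum_n\ \sup_{w\ge\operatorname{dist}(n,x)}w^2e^{-\nu dw}\le K .$$

(ii) Decompose the bracket as $\sum_n\{f_n,\chi\}$. Each monomial of $f_n$ produces at most $w_n$ terms, counted with multiplicity. Each term carries $\rho^{-2}$ and one derivative of $\chi$ at a vertex of the monomial. Apply (i), and absorb $w_n$ in the loss of width.

(iii) Write the flow as $\mathrm{id}+u$ in rescaled variables, and measure each component of $u$ at its own vertex with width $\sigma-d$. Consider the ball where all components are at most $u_0=(cd)^{1/\nu}$.

A monomial is a product of factors $e^{\pm i\theta_x}$, $y_x/\rho^2$, $\xi/\rho$, $\eta/\rho$. After substitution, each factor has

$$|\cdot|_{x,\sigma-d}^\nu\le e^{\nu(\sigma-d)}(1+2u_0^\nu)\le e^{\nu(\sigma-3d/4)}.$$

Hence $|f\circ(\mathrm{id}+u)|_{n,\sigma-d}\le|f|_{n,\sigma-3d/4}$. Changing one factor at a time gives

$$|f\circ(\mathrm{id}+u)-f\circ(\mathrm{id}+u')|_{n,\sigma-d}\le K|f|_{n,\sigma-d/2}\max|u-u'|.$$

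Integration in $\tau$ does not increase the supremum of any coefficient. By (i), the Picard map is therefore a contraction of the ball, and its fixed point is the flow. ∎

### One step

Let $H=\mathcal N+P+f$ be real, with $\mathcal N=\text{const}+\omega\cdot y+\lambda\xi\eta$ and $P$ independent of $\theta$. Everything depends on a random parameter $I^c$, whose components are independent and take finitely many values. Write $\bar f$ for the average over $\theta$.

**Lemma 4.** *Let $r$ be small, $L=\lceil r^{-1/10}\rceil$ and $\gamma>0$. Assume that*

- *$\kappa:=K(\|P\|_\sigma+\|f\|_\sigma)/(\gamma\rho^2)\le1$;*
- *$\omega_x$ depends only on the components of $I^c$ within distance $2L$ of $x$;*
- *$\Pr(|k\cdot\omega|<\gamma)\le Cr$ for every integer vector $k\ne0$.*

*Then, with probability at least $(1-C\sqrt r)^{|V|}$, there is a real symplectic embedding $\Phi:D_{\sigma-d}\to D_\sigma$ with*

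$$H\circ\Phi=\mathcal N+P+Z+f'.$$

*In rescaled variables, $\Phi$ is within $K\|f\|_\sigma/(\gamma\rho^2)$ of the identity in $C^1$. The function $Z$ is independent of $\theta$, and the monomials of $Z_n$ have $\ell_n\le L$. For each such value of $I^c$,*

$$\|Z-\bar f\|_{\sigma-d}\le C(\kappa+e^{-dL/2})\|f\|_\sigma,$$

$$\|f'\|_{\sigma-d}\le C\big(\kappa^{2000}+e^{-dL/2}+r^{1/(2\nu)}\big)\|f\|_\sigma .$$

*Proof.* We first treat all parameter values together. Suppose the Hamiltonian is $\mathcal N+P+Y_i+f_i$, starting from $Y_0=0$ and $f_0=f$.

Let $f_i^{\rm nr}$ be the part of $f_i$ with $|k\cdot\omega|\ge\gamma$. Solve $\{\mathcal N,\chi\}=-f_i^{\rm nr}$. The divisors are $ik\cdot\omega+\lambda(a-b)$ with $\lambda$ real, so $\|\chi\|\le\|f_i\|/\gamma$. The time-one map of $\chi$ gives

$$Y_{i+1}=Y_i+f_i-f_i^{\rm nr},\qquad f_{i+1}=\int_0^1\{P+Y_{i+1}+\tau f_i^{\rm nr},\chi\}\circ\Phi^\tau\,d\tau .$$

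By Lemma 3, $\|f_{i+1}\|\le\kappa\|f_i\|$. We do this 2000 times, with a total loss of width $d/2$. The $C^1$ bound follows from Lemma 3(i).

Next we move the monomials of $Y_{2000}$ with $\ell_n>L$ to the remainder. A further loss of width $d/2$ gains the factor $e^{-dL/2}$ on these. What is left is $Z+R$, where $Z$ collects the terms with $k=0$. The part $R$ has $\|R\|\le C\|f\|$, and it contains only terms with $k\ne0$ and $|k\cdot\omega|<\gamma$.

Let $b_{n,\mathfrak m}$ be the summands in $|R_n|^\nu_{n,\sigma-d}$. They are deterministic, since they contain the supremum over $I^c$. For a particular $I^c$, the $\nu$-th power of the norm of $R_n$ is at most

$$\Sigma_n=\sum_{\mathfrak m}b_{n,\mathfrak m}\,\mathbf 1\{|k\cdot\omega|<\gamma\}.$$

The mean of $\Sigma_n$ is at most $Cr\|R\|^\nu$. The event $\Sigma_n>\sqrt r\,\|R\|^\nu$ thus has probability at most $p=C\sqrt r$. It depends only on components within distance $3L$ of $n$.

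We apply the Lovász local lemma [16] in the following form. Suppose each of $|V|$ events has probability at most $p$ and is jointly independent of all but $D\ge1$ of the others. If $4pD\le1$, then none occurs with probability at least $(1-2p)^{|V|}$.

Here $D=12L$, so the condition holds for small $r$. When none of the events occurs, $R$ has norm at most $Cr^{1/(2\nu)}\|f\|$, and we include it in $f'$. ∎

## Appendix C: Proof of Lemma 2

### The averaged pair

Write $q=Q(I,\theta)$, with $\theta=0$ at the right turning point. Then $Q$ is even in $\theta$, and $Q(I,\theta+\pi)=-Q(I,\theta)$. On compact subsets of $I>0$, the functions $e$ and $Q$ are analytic uniformly in $m$. The period formula in Appendix A gives $e',e''\ge c$ there.

The average of the coupling over $(\theta_n)_{n\in V}$ is $gW$, where

$$W(I_o,J,\psi)=\frac1{2\pi}\int_0^{2\pi}Q(I_0,\phi)\,Q(I_1,\phi+\psi)\,d\phi .$$

It is even in $\psi$. The identity $2\pi I=\oint p\,dq=e'\int_0^{2\pi}Q_\theta^2\,d\theta$ gives

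$$W_{\psi\psi}(2I,0,0)=-I/e'(I).$$

By scaling, $Ie''/e'$ is a continuous function of $m^2I^{-2/3}$. It equals $1/3$ at $m=0$, where $e\propto I^{4/3}$. We make the following choices.

- Take $I_d$ so large that $Ie''/e'\ge(1-\delta)/3$ for $I\ge I_d-1$.
- Take $[I_-,I_+]\subset(0,\infty)$ with single-site $\mu_0$ probability at least $e^{-\delta}$.
- Take $c_1$ small, so that $W_{\psi\psi}\le-c$ for $|\psi|\le c_1$, small $J$, and $I_o$ near $[2I_d,2I_d+1]$.
- Take $c_1$ and $\sigma_*$ small compared with the analyticity widths.

Set $\sigma_j=\sigma_*(1+2^{-j-1})$ and $L_j=\lceil\rho_j^{-1/10}\rceil$.

### Induction hypotheses

On each cell of level $j$ we require $H_B\circ\Psi=F+f$, with $F$ independent of $\theta$, and the following properties.

**(H1)** At radius $\rho_j$ and width $\sigma_j$, $\|F\|\le C$ and $\|f\|\le\rho_j^{1000}$. The monomials of $F_n$ have $\ell_n\le L_j$.

**(H2)** $F=F^0+gW+\mathcal E$, where $F^0=\sum_{n\in B}e(I_n)$. On the cell, $|\mathcal E_\psi|,|\mathcal E_{\psi\psi}|\le g^{1.04}$. The gradient and Hessian of $\mathcal E$ in $(I,\zeta)$ have norm at most $g^{0.8}$.

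**(H3)** For each $I$ in the cell, $F(I,\cdot)$ has a critical point $\zeta^*(I)$ with $|\xi|,|\eta|\le\rho_j/2$.

All cells will lie in the region chosen above. There (H2) gives $F_{JJ}>0>F_{\psi\psi}$, so the critical point is unique. It also gives $|J|\le Cg^{0.8}$ and $|\psi|\le Cg^{0.04}$ at that point. With $\bar I=I_o/2$, we have there

$$F_{JJ}=2e''(\bar I)+o(1),\quad F_{\psi\psi}=-g\Big[\frac{\bar I}{e'(\bar I)}+o(1)\Big],\quad F_{J\psi},F_{I\zeta},F_{\zeta I}=O(g^{0.8}).$$

The errors are uniform as $g\to0$. Hence

$$\lambda^2:=-\det F_{\zeta\zeta}\ge(1-\delta)^2\,\frac{2g}{3}. \tag{C1}$$

The eigenvalues of $F_{\zeta\zeta}$ have orders $1$ and $-g$. A matrix $S'$ of determinant one, with $\|S'^{\pm1}\|\le Cg^{-1/4}$, therefore brings the quadratic part to $\lambda\xi\eta$.

Let $\omega(I)=F_I(I,\zeta^*(I))$. By (H1) and uniqueness, $\zeta^*$ depends only on actions within $L_j$ of $o$. So $\omega_x$ depends only on actions within $2L_j$ of $x$. Furthermore

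$$\frac{\partial\omega}{\partial I}=F_{II}-F_{I\zeta}F_{\zeta\zeta}^{-1}F_{\zeta I}=F^0_{II}+O(g^{0.6}),$$

and $F^0_{II}$ is diagonal with entries at least $c$. For an integer vector $k\ne0$, choose $x$ with $|k_x|$ maximal. Then

$$|\partial_{I_x}(k\cdot\omega)|\ge c. \tag{C2}$$

### Level zero

Choose the $I_n^c$ independently from grids of spacing $2\rho_0^2(1+\rho_0)$. For $n\ne o$ use $[I_-,I_+]$, with weights proportional to $\exp[-e(I_n^c)]$. For $o$ use $[2I_d,2I_d+1]$, with equal weights. Take $\zeta^c=0$ and $S=\operatorname{diag}(c_1/\rho_0,\rho_0/c_1)$.

Let $\mathcal N$ be the affine part of $F^0$, let $P=F^0-\mathcal N$, and let $f$ be the coupling. There is no term linear in $J$. The Fourier–Taylor coefficients decay exponentially, so at width $2\sigma_*$ we have $\|P\|\le C\rho_0^4$ and $\|f\|\le Cg$.

Apply Lemma 4 with $\lambda=0$, $r=\gamma=\rho_0$ and $d=\sigma_*/2$. The probability hypothesis follows from $e''\ge c$, and $\kappa\le C\rho_0$. This gives (H1) for $F=F^0+Z$.

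We also get $\|\mathcal E\|=\|Z-gW\|\le Cg^{1.05}$. A derivative in $\psi$ costs a factor $C$, and one in $I$ or $J$ costs $Cg^{-0.1}$. So (H2) holds with half the stated bounds.

On the boundary of the half square, $F_J$ has the sign of $J$ on the two $J$ faces, and $F_\psi$ has the sign of $-\psi$ on the two $\psi$ faces. The Poincaré–Miranda theorem gives (H3).

The map $\Phi$ moves actions by at most $Cg^{0.95}\ll\rho_0^3$, so the images are disjoint. In the coordinates $(I,\theta,\zeta)$ it satisfies $\|D\Phi-1\|\le Cg^{0.75}$.

### From level $j$ to level $j+1$

Fix a parent cell, and write $\rho=\rho_j$ and $\rho'=\rho^{200}$. Choose the new center $I^c$ uniformly from a product grid of spacing $2\rho'^2(1+\rho)$ in $|y_n|\le\rho^2(1-\rho)$. Take $\zeta^c=\zeta^*(I^c)$ and the corresponding matrix $S'$.

We first measure the new variables at the intermediate radius $\rho^{22}$. Since $\|S^{-1}S'\|\le g^{-1}\le\rho^{-20}$, the old variables have norms

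$$|y_x|_{x,\sigma_j}^\nu\le\rho^{2\nu}+C\rho^{44\nu}\le(\rho^2e^{\sigma_j})^\nu,$$

$$|\xi|_{o,\sigma_j}^\nu,\ |\eta|_{o,\sigma_j}^\nu\le\rho^\nu+C\rho^{2\nu}\le(\rho e^{\sigma_j})^\nu .$$

So this affine substitution does not increase $\|F\|$ or $\|f\|$, even with $I^c$ as a parameter.

The terms of $F$ of order at most two sum to $\mathcal N=\text{const}+\omega\cdot y+\lambda\xi\eta$. At radius $\rho'$, the remainder satisfies

$$\|P\|\le C(\rho'/\rho^{22})^3=C\rho^{534}.$$

Apply Lemma 4 at radius $\rho'$, with $r=\rho$, $\gamma=\rho^3$ and $d=\sigma_j-\sigma_{j+1}$. By (C2),

$$\Pr(|k\cdot\omega|<\gamma)\le C(\gamma+\rho'^2)/\rho^2\le C\rho .$$

The constant $K$ grows at most exponentially in $j$, while $\rho_j$ decreases doubly exponentially. For small $g$, uniformly in $j$, we therefore have $dL_j\ge\rho^{-1/20}$ and

$$\kappa\le K\rho^{534-3-400}\le\rho^{130}.$$

It follows that $\|f'\|\le C\rho^{260000}\le\rho'^{1000}$ and $\|Z\|\le C\rho'^5$.

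Set $F'=F+Z$. The gradient and Hessian of $Z$ in $(I,\zeta)$ are $O(\rho')$. These increments sum to $O(g^2)$ over all levels, and the increments of $\|F\|^\nu$ are summable as well. Thus (H1) and (H2) persist. Also

$$F'=\mathcal N+U,\qquad\|U\|\le\rho'^{2.6}. \tag{C3}$$

Hence $(F'_\eta,F'_\xi)=\lambda(\xi,\eta)+O(\rho'^{1.6})$, and the Poincaré–Miranda theorem gives (H3).

In rescaled variables $\Phi$ is within $K\rho^{597}$ of the identity. This is much less than the gaps between the new cells, which have relative size $\rho$. The images are therefore disjoint and lie in the parent cell. In the coordinates $(I,\theta,\zeta)$ we have $\|D\Phi-1\|\le K\rho^{197}$. The new embedding is $\Psi\circ\Phi$.

### The four properties

Item 1 follows from (C1), (C3), (H1) and Lemma 3(i). Item 2 follows from (H1) and (H2), because a cell of level $j\ge1$ lies within $C\rho_jg^{-1/2}$ of a critical point. Item 3 follows by composing the bounds on $D\Phi$ and using the nesting of the images.

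For item 4, first sum over all grid points of level zero. The sum factorizes. Each $n\ne o$ contributes a Riemann sum of size at least $e^{-\delta}-o(1)$, and $o$ contributes a positive constant.

The selection at level zero, and each later subdivision and selection, retains a fraction at least $(1-C\sqrt{\rho_j})^{|V|}$ of the weight. Since $\sum_j\sqrt{\rho_j}\to0$ as $g\to0$, the total is at least $ce^{-2\delta|B|}$. ∎

## Appendix D: Self-averaging of the tangent vector

We use the Brascamp–Lieb inequality [17]: if a probability density $e^{-U}$ has $\operatorname{Hess}U\ge\kappa>0$, then

$$\operatorname{Var}\phi\le\kappa^{-1}\langle|\nabla\phi|^2\rangle. \tag{D1}$$

We also need moment bounds. Hölder's inequality and translation invariance give $\langle q_0^{2k-1}(2q_0-q_1-q_{-1})\rangle\ge0$. In scaled units, integration by parts then yields

$$\langle q_0^{2k+2}\rangle\le(2k-1)\langle q_0^{2k-2}\rangle .$$

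The momenta are Gaussian. All single-site moments are therefore bounded uniformly in $N$, $g$ and $m$.

Return to the original units and fix $t$. In the rest of this Appendix, constants may depend on $t,\varepsilon,\Theta$ and the moment order, but not on $N$.

Let $M(t,s)$ be the tangent map from time $s$ to time $t$. By (5) and stationarity, every $L^p$ norm of $M_{nx}(t,s)$ is at most $Ce^{-|n-x|/10}$. Hence $w_n(s)$ has bounded moments. Differentiating the tangent equation gives

$$\frac{\partial w_n(t)}{\partial X_x(0)}=-6\sum_l\int_0^tM_{nl}(t,s)\binom01\,q_l(s)\,w^q_l(s)\,\frac{\partial q_l(s)}{\partial X_x(0)}\,ds,$$

where $w^q$ is the position component of $w$. By Hölder's inequality, its $L^p$ norms are at most $Ce^{-|n-x|/20}$. The same holds for $\partial w_n(t)/\partial w_x(0)=M_{nx}(t)$.

Each of the $4N$ partial derivatives of $|w(t)|^2/N$ thus has $L^2$ norm at most $C/N$. The joint law of $X(0)$ and $w(0)$ satisfies (D1) with $\kappa=\min(1,1/\Theta)$. Therefore

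$$\operatorname{Var}\big(|w(t)|^2/N\big)\le C/N .$$

The mean of $|w(t)|^2/N$ is $\mathcal C_N(t)$, which is at least 1 for $t\ge t_0$. Since $|w(0)|^2/N\to2$ in probability, part (b) follows. ∎

## Appendix E: The ergodization time

We use scaled units. The energy $e_n=e(I_n)$ satisfies $\|E_n-e_n\|_2\le Cg$ and

$$\dot e_n=g\,j_n,\qquad j_n=p_n(q_{n-1}+q_{n+1}).$$

Let $a(\tau)=\|\tau^{-1}\int_0^\tau j_n\,dt\|_2$. Splitting $[0,t]$ into intervals of length $\tau$ and using stationarity gives

$$\|E_n(t)-E_n(0)\|_2\le gt\,a(\tau)+Cg(1+\tau). \tag{E1}$$

Take any sequence of admissible parameters and sizes with $g\to0$. Pass to a subsequence along which $m$ converges.

The sites $n-1,n,n+1$ are coupled to each other and to the rest by terms of order $g$ with bounded moments. Their joint law therefore converges to the uncoupled Gibbs law. Their motion on $[0,\tau]$ converges in probability to the uncoupled motion. The moment bounds give uniform integrability, so $a(\tau)$ converges to its uncoupled value $a_0(\tau)$.

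For uncoupled oscillators $e''>0$, so the frequency ratios are almost surely irrational. Since $p_n$ has zero mean over its period, the time average of $j_n$ tends to zero almost surely. By the mean ergodic theorem, $a_0(\tau)\to0$ as $\tau\to\infty$.

Fix $s>0$. Sending first $g\to0$ and then $\tau\to\infty$ in (E1) gives

$$\sup_{t\le s/g}\|E_n(t)-E_n(0)\|_2\to0 .$$

Also $\operatorname{Var}E_n\ge\operatorname{Var}(p_n^2/2)=1/2$. Hence $q(T)/q(0)\to1$ uniformly for $T\le s/g$.

The sequence and $s$ were arbitrary, so $gT_E\to\infty$ uniformly in $N$. In the original units this reads $\varepsilon\Theta^{-1/4}T_E\to\infty$. Together with (4) and $\Theta\ge\Theta_0$, it proves part (c). ∎

## References

1. C. Danieli, T. Mithun, Y. Kati, D. K. Campbell and S. Flach, *Dynamical glass in weakly non-integrable Klein-Gordon chains*, arXiv:1811.10832.
2. T. Mithun, C. Danieli, Y. Kati and S. Flach, Phys. Rev. Lett. **122**, 054102 (2019).
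3. M. Malishava and S. Flach, Phys. Rev. Lett. **128**, 134102 (2022).
4. G. M. Lando and S. Flach, arXiv:2306.14398.
5. W. De Roeck and F. Huveneers, *Asymptotic localization of energy in non-disordered oscillator chains*, arXiv:1305.5127.
6. P. Buttà, E. Caglioti, S. Di Ruzza and C. Marchioro, arXiv:math-ph/0607023.
7. C. Shang, D. Kim and T. Kuwahara, arXiv:2612.09592.
8. T. Xu, T. Scaffidi and X. Cao, *Does scrambling equal chaos?*, arXiv:1912.11063.
9. R. Benzi, G. Paladin, G. Parisi and A. Vulpiani, J. Phys. A **18**, 2157 (1985); E. B. Rozenbaum, S. Ganeshan and V. Galitski, Phys. Rev. Lett. **118**, 086801 (2017).
10. M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. **62**, 999 (2009).
11. V. I. Arnold, Russ. Math. Surv. **18**(5), 9 (1963).
12. S. M. Graff, J. Differ. Equ. **15**, 1 (1974).
13. C. E. Wayne, Commun. Math. Phys. **96**, 311 (1984); J. Fröhlich, T. Spencer and C. E. Wayne, J. Stat. Phys. **42**, 247 (1986).
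14. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
15. W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of normal heat conduction in an interacting disordered quantum chain*, arXiv:2408.04338.
16. P. Erdős and L. Lovász, in *Infinite and Finite Sets* (North-Holland, 1975), p. 609; N. Alon and J. H. Spencer, *The Probabilistic Method*, Ch. 5.
17. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
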